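# Optimal Redundancy of Interactive Encoding and Decoding Based on Binary LDPC Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

The redundancy of universal interactive encoding and decoding (IED) with binary low-density parity-check (LDPC) codes is determined asymptotically in the average variable node degree $d$. Any classical lossless code $\mathcal C_n$ with side information at both ends is converted into an IED scheme in which the decoder steers the lengths over which syndromes are accumulated. For every individual sequence pair, the scheme uses a bounded number of feedback bits, has exponentially small word error probability, and exceeds the rate of $\mathcal C_n$ by at most

$$(1+o(1))\,e(\ln 2)^{-3/2}\sqrt d\;e^{-4\sqrt{d\ln 2}} .$$

The previous bound, due to Meng and Yang, was $O(\ln^2 d/d)$. When the rate of $\mathcal C_n$ on the pair is a fixed $h\in(0,1)$, the redundancy is exponentially small in $d$, and is within a factor $1+o(1)$ of Gallager's bound for the binary symmetric channel of conditional entropy $h$. A converse for all linear IED schemes with vanishing backward rate shows that both bounds are optimal, including their leading constants.

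## Index Terms

Distributed source coding, individual sequences, interactive encoding and decoding, list decoding, low-density parity-check code, redundancy, syndrome accumulation.

# I. Introduction

In IED, an encoder holding a binary sequence $x^n$ and a decoder holding side information $y^n$ exchange bits until the decoder can reproduce $x^n$. Yang and He [1] showed that interaction makes universality possible. Given a classical code $\mathcal C_n$ that sees $y^n$ at both ends, an IED scheme can essentially match its rate on every pair $(x^n,y^n)$. Related incremental schemes appear in [2], [3]. In [4], the same performance was obtained with linear encoders of column weight $O(\ln n)$.

Meng and Yang [5] reduced the average variable node degree to a constant $d$, using LDPC codes with accumulated syndromes (see also [6]). Their Theorem 1 and Proposition 2 give redundancy $O(\ln^2d/d)$, backward rate $O(1/\sqrt n)$, and word error probability about $2^{-\sqrt n}$. Their scheme ends by sending a linear number of dense parity checks. They also obtain redundancy $e^{-\Omega(\sqrt d)}$ for binary symmetric correlation, but with a bit error bound of order $d^{-1/2}$. We know of no later improvement for individual sequences.

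For a known memoryless channel, much more is understood. Gallager's argument [7], extended in [8], [9], shows that the gap to capacity decays at best exponentially in $d$, and Sason and Urbanke [9] showed that exponential decay is attainable. For a binary symmetric channel with cross-over probability $p$ and $h=\mathrm H(p)$, the argument gives a redundancy of at least

$$G_d(h)=\frac{h}{2\ln 2}\,(1-2p)^{2d/h},$$

where the power is interpolated linearly between integer values of $d/h$. An arbitrary code $\mathcal C_n$ has no memoryless structure, and its rate on the given pair is known to neither party. We show that neither fact costs anything to leading order. Specifically, we construct a scheme of average degree at most $d$, all transmitted checks included, such that

- on a pair that $\mathcal C_n$ compresses to rate $h\in(0,1)$, the redundancy is at most $(1+o(1))G_d(h)$;
- on every pair, the redundancy is at most $(1+o(1))\max_hG_d(h)$, which is the expression in the abstract; and
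- the backward rate is $O(1/n)$ and the word error probability is $e^{-\Omega(n)}$.

We also prove that no linear IED scheme with vanishing backward rate has redundancy below $G_d(h)$, however it adapts its checks.

The decoder in [5] looks for a consistent word of shortest code length. Ours instead measures how well $\mathcal C_n$ predicts the incoming syndromes. While they are no more predictable than Gallager's bound allows, little rate is wasted. When they become more predictable, the predictor confines $x^n$ to a structured set, and the decoder asks for longer checks. The main technical step shows that such a set meets each coset of a random LDPC code in few well-separated words.

Several ingredients come from earlier work. Turning a next-bit predictor into a short description is the reconstruction method of [10], [11], and approximate list decoding of XOR codes is studied in [12]. We use the pinning lemma of [13]–[15] and Mrs. Gerber's lemma [16]. Counting tuples of codewords underlies the list decoding results for LDPC codes in [17]; see also [18]. Those results concern a prescribed rate, and the check degree in [17] is polynomial in the inverse gap. The sparse hashing results of [19], [20] use column weights that grow with $n$.

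Section II fixes notation, and Section III describes the scheme. Section IV states its performance, Section V gives the converse, and Section VI concludes. Proofs are in the appendices.

# II. Preliminaries and Convention

Let $\mathcal B=\{0,1\}$ and $[n]=\{1,\dots,n\}$. We write $x,y$ for $x^n,y^n$. The side information alphabet is arbitrary. Logarithms written $\log$ are to base 2, and $\mathrm H$, $\mathrm H_e$ denote entropy in bits and in nats. For $v\in\mathbb R^n$, $\langle v\rangle$ is the average of its coordinates, and functions act on vectors coordinatewise.

Unless stated otherwise, $o(\cdot)$, $O(\cdot)$ and $\sim$ refer to $d\to\infty$, and $n$ is sufficiently large in terms of $d$. The letter $c$ denotes a positive number depending only on $d$, which may change from line to line.

For each $y$, $\mathcal C_n$ is a prefix code on $\mathcal B^n$ with codeword lengths $nh_n(x|y)$. As in [5], the parties share randomness. The numbers of forward and backward bits per symbol are $r_f$ and $r_b$, and $P_e$ is the word error probability for a given pair.

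An IED scheme is *linear* if each forward bit is the inner product of $x$ with a binary row. This row, the next speaker and the time to stop must be determined by the shared randomness and the bits exchanged so far. The decoder is unrestricted. The scheme has *average degree at most $d$* if, in every execution, the span of the transmitted rows has a spanning set with at most $dn$ ones in total. This covers the syndrome accumulation phase of [5]. In our scheme the transmitted rows themselves contain at most $dn$ ones.

A *check* of length $|a|=k$ is a string $a=(i_1,\dots,i_k)\in[n]^k$. Its syndrome on $z$ is $z_{i_1}+\dots+z_{i_k}\bmod 2$, and $\chi_a(z)$ is $-1$ raised to this syndrome. Sums over $i\in a$ count multiplicity. For a distribution $\nu$ on $\mathcal B^n$, put $\hat\nu(a)=\mathbb E_{z\sim\nu}\chi_a(z)$. The symbol $\mathbb E_a$ denotes the average over all checks of the length under discussion.

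For $|t|\le1$, let

$$\Gamma(t)=1-\mathrm H\Big(\frac{1-t}2\Big)=\sum_{j\ge1}c_jt^{2j},\qquad c_j=\frac1{2j(2j-1)\ln2}.$$

Since $\sum_jc_j=1$,

$$c_1t^2\le\Gamma(t)\le\min\{t^2,\;c_1t^2+t^4\}.\tag{2.1}$$

Put $\varphi(w)=1-\Gamma(\sqrt{1-w})$, so that $\varphi(4p(1-p))=\mathrm H(p)$. This is an increasing concave bijection of $[0,1]$, and

$$\varphi(w)\le2w\ln(e/w),\qquad \varphi''(w)\le-\frac1{5w}.\tag{2.2}$$

The first bound follows from $\mathrm H_e(p)\le p\ln(e/p)$ and $p\le w/2$. The second follows from the series, since $j(j-1)c_j>1/5$ for $j\ge2$.

Let $q(h)=(1-2\mathrm H^{-1}(h))^2$ for $h\le1$, where $\mathrm H^{-1}$ takes values in $[0,\frac12]$, and let $q(h)=0$ for $h>1$. Let $q^{[\kappa]}$ be the piecewise linear interpolation in $\kappa\ge0$ of the integer powers of $q$. It is convex and non-increasing in $\kappa$. Define

$$\gamma_d(h)=q(h)^{[d/h]},\qquad G_d(h)=c_1h\,\gamma_d(h),\qquad G_d^*=\sup_{0<h<1}G_d(h).$$

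The following properties are proved in Appendix A.

**Lemma 1.**

*P1. For $d\ge2$ and $0<h\le2$, $\gamma_d(h)$ is non-increasing in each of $d$ and $h$.*

*P2. Uniformly for $h$ in a compact subset of $(0,1)$, if $d'=d-o(1)$ and $h'=h-o(1/d)$, then $\gamma_{d'}(h')\sim\gamma_d(h)=e^{-\Theta(d)}$.*

*P3. For $0<p\le\frac12$, $\gamma_d(\mathrm H(p))\le e^{-d/\ln(e/p)}$. Moreover,*

$$G_d^*\sim e(\ln2)^{-3/2}\sqrt d\,e^{-4\sqrt{d\ln2}}.\tag{2.3}$$

# III. Interactive Encoding and Decoding Based on Adaptive Syndrome Accumulation

## A. Adaptive Syndrome Accumulation

For large $d$, set

$$\eta=1/\lceil e^{d^2}\rceil,\quad Q=\eta^{-2},\quad\delta=e^{-d^{0.8}},\quad R_0=e^{-4\sqrt d},\quad R_1=d^{-0.1},\quad K=\lceil2d/R_0\rceil .$$

A *level* is a multiple of $\eta$ in $[R_0,2]$. For a level $R$, define

$$\epsilon_R=\begin{cases}d^{-1.1}&R\ge R_1\\ d^{-0.7}&R<R_1,\end{cases}\qquad\theta_R=\sqrt{q((1-\epsilon_R)R)},\qquad k_R=\frac{d^{0.9}}{3R}.$$

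The parties share a *tape* of $Q$ segments, each consisting of $\ell=\lfloor dn/Q\rfloor$ independent uniform elements of $[n]$. Cutting a segment *at level $R$* means splitting it into $\lceil Rn/Q\rceil$ consecutive checks whose lengths differ by at most one. These lengths are within 2 of $d/R$. Thus the encoder accumulates source bits along the tape, and the level decides where an accumulation ends.

The decoder holds a distribution $\mu$ on $\mathcal B^n$ with $\mu(x)>0$. Let $a_j$ be the $j$-th transmitted check, and let $\nu_j$ be $\mu$ conditioned on the first $j-1$ syndromes. The *gain* of the $j$-th check is

$$g_j=\log\big(1+\hat\nu_j(a_j)\chi_{a_j}(x)\big)\le1 .$$

The decoder can compute it. After $m$ checks, let $S$ be the set of words having the same $m$ syndromes as $x$. By the chain rule,

$$\Lambda\triangleq\sum_{j=1}^mg_j=m+\log\mu(S).\tag{3.1}$$

The total gain $\Lambda$ therefore bounds the number of wasted bits.

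For $f:[n]^k\to(-1,1)$ and $\theta\in[0,1]$, define the set of words that $f$ predicts well by

$$A(f,\theta)=\big\{z\in\mathcal B^n:\ \mathbb E_a\log(1+f(a)\chi_a(z))\ge\Gamma(\theta^k)\big\}.$$

Let $f_j$ be the function $(1-\eta/20)\hat\nu_j$ on checks of length $|a_j|$.

## B. Interactive Encoding and Decoding Schemes

The basic procedure recovers $x$ outside a small set $W$ known to both parties.

---

**Algorithm 1** Procedure $\mathcal P(n,d,\mu)$

1. Set $R\leftarrow2$. Throughout, $m$ is the number of syndromes sent in Step 2.
2. For rounds $b=1,\dots,Q$:
   - The encoder cuts segment $b$ at level $R$ and sends the syndromes.
   - The decoder sends bit 1 if $R$ is not the lowest level and, summing over the checks of this round,
     $$\sum_jg_j>\sum_j\Gamma\big(\theta_{R-\eta}^{|a_j|}\big)+\frac{\eta n}Q.\tag{3.2}$$
     Otherwise it sends bit 0.
   - On bit 1, both parties set $R\leftarrow R-\eta$.
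   - If now $R\ge R_1$ and $m\ge Rn$, both leave the loop.
3. With $R$ the final level, both form the matrix $\mathbf H$ and the set $W$ described below.
4. The encoder sends the bits of $x$ at $\lceil\eta n\rceil$ fresh, independent, uniform positions.
5. Let $\mathcal L$ consist of the words $z$ with $\mathbf Hz=\mathbf Hx$ that lie in $A(f_j,\theta_R)$ for some check $j$ of the last round in which the level dropped. If it never dropped, $\mathcal L$ is the whole coset. The decoder outputs the restriction to $W^c$ of a word of $\mathcal L$ that agrees with the sampled bits outside $W$, and fails if there is none.

---

The rows of $\mathbf H$ are $\lceil Rn\rceil$ disjoint strings of the tape, with lengths in $[k_R,K]$. Each is a concatenation of transmitted checks, so the decoder knows $\mathbf Hx$. They are selected by a fixed rule depending only on the feedback bits.

Such strings exist. If $R\ge R_1$, then $m\ge Rn$ and every check has length at least $d/3\ge k_R$. If $R<R_1$, all $Q$ segments were cut at levels at least $R$. A segment whose checks all have length at least $k_R$ supplies at least $Rn/Q$ strings. In any other segment all checks are shorter than $k_R+1$. Greedy concatenation then gives at least $\ell/(2k_R+1)-1\ge Rn/Q$ strings with lengths in $[k_R,2k_R+1]$.

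The set $W$ is the union of the supports of all words of weight at most $\delta n$ in $\ker\mathbf H$, enlarged or truncated by a fixed rule to exactly $\lceil2\delta n\rceil$ positions.

Since $W$ is very small, its bits can be encoded with a much larger degree.

---

**Algorithm 2** IED scheme $\mathcal I_n$

1. Let $\mu(z)$ be proportional to $2^{-nh_n(z|y)}$. Run $\mathcal P(n,d-1/d,\mu)$ on $x$, obtaining $S$ and $W$.
2. Let $\mu_2$ be the marginal of $\mu(\cdot\,|S)$ on $W$. With fresh randomness, run $\mathcal P(|W|,d^4,\mu_2)$ on $x_W$, leaving a set $W_2\subseteq W$.
3. The encoder sends $x_{W_2}$ uncoded.

---

# IV. Performance of the Scheme

## A. Bounds for the Basic Procedure

The first lemma is the main technical result, and is proved in Appendix B.

**Lemma 2.** *For large $d$ there is $M=M(d)$ with the following property. Let $R$ be a level, and let $\mathbf H$ consist of $\lceil Rn\rceil$ independent uniform checks with fixed lengths in $[k_R,K]$. Define $W$ as above. With probability at least $1-e^{-cn}$:*

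1. *Two words in the same coset of $\ker\mathbf H$ either agree outside $W$ or differ in at least $\delta n$ positions outside $W$.*
2. *For every integer $k\in[d/(2R),K]$, every $f:[n]^k\to(-1,1)$ and every coset, the words of the coset in $A(f,\theta_R)$ have fewer than $M$ distinct restrictions to $W^c$.*

The next two lemmas are proved in Appendix C.

**Lemma 3.** *Whenever $\mu(x)>0$, Algorithm 1 outputs $x_{W^c}$ with probability at least $1-e^{-cn}$.*

**Lemma 4.** *In every execution of Algorithm 1, $m\le3n$ and $\Lambda\le(1+o(1))G_d^*\,n$. If $m\ge3R_1n$, then also*

$$\Lambda\le(1+o(1))\,c_1m\,\gamma_{d-2d^{-0.1}}\Big(\frac mn-3d^{-1.1}\Big)+8\eta n.\tag{4.1}$$

## B. Performance for Individual Sequences

Our main theorem is proved in Appendix D.

**Theorem 1.** *Let $d$ be sufficiently large and $n\ge n_0(d)$. For every code $\mathcal C_n$, the scheme $\mathcal I_n$ is linear and has average degree at most $d$, and its encoder does not depend on $\mathcal C_n$. For every pair $(x,y)$, with $h=h_n(x|y)$,*

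$$r_f\le h+(1+o(1))\,e(\ln2)^{-3/2}\sqrt d\,e^{-4\sqrt{d\ln2}},\tag{4.2}$$

$$r_b\le C_d/n,\qquad P_e\le e^{-cn},\tag{4.3}$$

*where $C_d$ depends only on $d$. Furthermore, for each fixed $\tau>0$,*

$$r_f\le h+(1+o(1))\,G_d(h)\qquad\text{whenever }\tau\le h\le1-\tau.\tag{4.4}$$

*The rate bounds hold for every value of the shared randomness. The $o(1)$ terms depend only on $d$ and, in (4.4), on $\tau$.*

**Remark 1.** The check lengths are bounded in terms of $d$. The column weights can be bounded too. Once a source bit has occurred in $\lceil de^{d^2}\rceil$ checks, send it uncoded and omit it from later checks. This adds at most $e^{-d^2}$ to the rate and to the average degree, which the proof of Theorem 1 absorbs.

## C. Performance for Stationary, Ergodic Sources

Take $\mathcal C_n$ to be universal, so that $h_n(X^n|Y^n)\to\mathrm H(X|Y)$ almost surely for every stationary, ergodic pair with finite alphabets [21]. Since $G_d$ is continuous on $(0,1)$, Theorem 1 immediately gives the following.

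**Theorem 2.** *For every such pair, with $h=\mathrm H(X|Y)$, the scheme $\mathcal I_n$ satisfies (4.3) and, almost surely,*

$$\limsup_{n\to\infty}\,(r_f+r_b)\le h+(1+o(1))G_d^* .$$

*If $0<h<1$ is fixed, $G_d^*$ may be replaced by $G_d(h)$.*

# V. Converse: Binary Symmetric Case

We now extend Gallager's bound to interactive schemes. The proof is in Appendix E.

**Theorem 3.** *Fix $d>0$ and $0<p<\frac12$, and put $h=\mathrm H(p)$. Let $X$ be uniform on $\mathcal B^n$ and $Y=X+Z$, where $Z$ is independent of $X$ and has i.i.d. Bernoulli$(p)$ entries. For every $\zeta>0$ there is $\beta>0$ such that every sequence of linear IED schemes of average degree at most $d$ satisfies*

$$\lim_{n\to\infty}\Pr\{\text{the output is }X,\ \ r_b\le\beta,\ \ r_f\le h+G_d(h)-\zeta\}=0 .$$

A universal code has $h_n(X|Y)\to h$ on this source. Hence neither (4.2) nor (4.4) can be improved by any constant factor.

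To state this for the worst case, call $\rho$ *achievable with degree $d$* if every sequence $\{\mathcal C_n\}$ admits linear IED schemes of average degree at most $d$ with the following properties. For large $n$, $r_f\le h_n(x|y)+\rho$ on all pairs, and $r_b$ and $P_e$ tend to zero uniformly over pairs. Let $\rho_d$ be the infimum of such $\rho$. Theorem 3 gives $\rho_d\ge G_d^*$, and Theorem 1 gives the matching upper bound.

**Corollary 1.** *As $d\to\infty$, $\ \rho_d\sim e(\ln2)^{-3/2}\sqrt d\,e^{-4\sqrt{d\ln2}}$.*

# VI. Conclusion

We have found the leading term of the optimal redundancy of universal LDPC-based IED, both at each fixed rate and in the worst case. To this order, no individual sequence pair and no classical code is harder than a binary symmetric source pair with known statistics.

The results are asymptotic in $d$, and the constants depending on $d$ are very large. As in the theorems of [5], the decoder uses exhaustive search, and we make no claim about belief propagation. We do not determine the exact optimum at a fixed degree. Nor do we know whether $G_d(h)$ can be attained when the checks are fixed in advance and the feedback only signals when to stop.

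# Appendix A

## Proof of Lemma 1

Put $w=1-q(h)$ and $\kappa=d/h$. For $h\le1$,

$$\gamma_d(h)=(1-w)^{\lfloor\kappa\rfloor}\big(1-(\kappa-\lfloor\kappa\rfloor)w\big).$$

This is the minimum of $\prod_i(1-w_i)$ over finite sequences with $0\le w_i\le w$ and $\sum_iw_i\le\kappa w$, because moving two entries apart does not increase the product. Both $w$ and $\kappa w=dw/\varphi(w)$ are non-decreasing in $h$, the latter by concavity of $\varphi$. So the minimum is non-increasing in $h$, and clearly also in $d$. For $1<h\le2$ we have $\gamma_d(h)=0$. This proves P1.

On a compact subset of $(0,1)$, $q(h)$ is smooth and bounded away from 0 and 1. There $\ln q^{[\kappa]}$ is $O(1)$-Lipschitz in $\kappa$ and $O(d)$-Lipschitz in $q$. This proves P2.

For P3, let $h=\mathrm H(p)$ and $s=\ln(e/p)$. We have

$$(1-w)^\kappa\le\gamma_d(h)\le e^{-\kappa w},\qquad w=4p(1-p),\qquad h\ln2\le ps.$$

Thus $\kappa w\ge d/s$, which is the first claim. If $s\le\sqrt d/4$, it gives $G_d(h)\le e^{-4\sqrt d}$, which is negligible compared with the right side of (2.3).

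If $s>\sqrt d/4$, then $dp=o(1)$ and $h\ln2=ps(1+O(p))$. With $s_0=2\sqrt{d\ln2}$ we obtain, uniformly,

$$G_d(h)\sim\frac{e}{2\ln^22}\,s\,e^{-s-s_0^2/s}=\frac{e\cdot e^{-2s_0}}{2\ln^22}\;s\,e^{-(s-s_0)^2/s}.$$

The supremum of $se^{-(s-s_0)^2/s}$ is $(1+o(1))s_0$, and (2.3) follows. ∎

# Appendix B

## Proof of Lemma 2

Let $a_1,\dots,a_N$ be the rows of $\mathbf H$, where $N=\lceil Rn\rceil\le2n$. Put $\delta_R=\ln^2d/k_R$. For large $d$ we have $4\delta\le\delta_R<\frac12$, and $Nk_R\ge nd^{0.9}/3$.

### 1) Low-weight codewords

Consider a word of weight $\omega n$ with $\delta<\omega\le\delta_R$. Since $(1+e^{-2s})/2\le e^{-\min\{s,1\}/2}$ for $s\ge0$, it lies in $\ker\mathbf H$ with probability at most

$$\Big(\frac{1+e^{-2\omega k_R}}2\Big)^N\le\exp\Big(-\frac{\omega nd^{0.9}}{6\ln^2d}\Big).$$

There are at most $\exp(\omega n(1+d^{0.8}))$ such words. Hence, except with probability $ne^{-\delta n}$, no codeword has weight in $(\delta n,\delta_Rn]$.

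In that case the codewords of weight at most $\delta n$ are closed under addition. The average weight in a subspace is half the size of its support, so their support has at most $2\delta n$ positions and lies in $W$. Two words of a coset that differ outside $W$ are therefore at distance more than $\delta_Rn$. This proves the first assertion.

### 2) Three auxiliary lemmas

For a distribution $\nu$ on $\mathcal B^n$, write

$$u_i=\mathbb E_\nu(-1)^{z_i},\quad u_a=\prod_{i\in a}u_i,\quad w_i=1-u_i^2,\quad\bar w=\langle w\rangle,\quad\bar h=\langle\varphi(w)\rangle .$$

Thus $\bar h$ is the average entropy of a coordinate. Call $\nu$ *$\xi$-product* if $\mathbb E_a|\hat\nu(a)-u_a|\le\xi$ for each length $k\le K$. The next lemma is a form of the pinning lemma [13]–[15].

**Lemma 5.** *For each $\xi>0$ there is $M=M(K,\xi)$ such that every set of at least $M$ words has a subset of at least two words whose uniform distribution is $\xi$-product.*

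*Proof.* Let $Z$ be uniform on the set, and let $I=(I_1,I_2,\dots)$ be independent uniform indices. By symmetry, the numbers

$$e_t=\mathrm H(Z_{I_{t+1}}\mid Z_{I_1},\dots,Z_{I_t},I)\in[0,1]$$

are non-increasing. For any integer $J\ge1$, some $t\le JK$ therefore has $e_t-e_{t+K}\le1/J$.

Let $\nu$ be the law of $Z$ given the first $t$ indices and the bits at them. It is uniform on a subset. Let $\Delta(\nu)$ be the average, over $K$ uniform indices, of the divergence between the joint law of those $K$ bits under $\nu$ and the product of their marginals. By the chain rule,

$$\mathbb E\Delta(\nu)=Ke_t-(e_t+\dots+e_{t+K-1})\le K/J.$$

So $\Delta(\nu)\le2K/J$ with probability at least $\frac12$. The probability that $\nu$ is a point mass is at most $2^t/M$, which is at most $\frac14$ for $M=2^{JK+2}$. Choose $\nu$ satisfying the bound and not a point mass. By Pinsker's and Jensen's inequalities it is $2\sqrt{K/J}$-product. Take $J$ large. ∎

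The second lemma says that a nearly product distribution on a coset must have enough marginal entropy to pay for the checks. Put $\psi(t)=1-\log(1+t)$.

**Lemma 6.** *For each $\zeta\in(0,1]$ there is $\xi=\xi(K,\zeta)>0$ such that, with probability at least $1-2^{-n}$, every $\xi$-product distribution supported on a coset satisfies*

$$\sum_{j=1}^N\psi(|u_{a_j}|)\le n(\bar h+\zeta).$$

*Proof.* Let $J=\lceil12K/\zeta\rceil$ and $C=13/\zeta$. Choose an integer $L$ with $2(J+1)(L+1)C^2\le2^{L\zeta/3}$, and set $\xi=2^{-L}/L$.

For a tuple of words $\mathbf z=(z^1,\dots,z^L)$ and $v\in\{0,1/J,\dots,1\}^n$, define

$$Y_j(\mathbf z,v)=\mathbf 1\{\chi_{a_j}(z^1)=\dots=\chi_{a_j}(z^L)\}\,2^{L\psi(v_{a_j})},\qquad\Phi(\mathbf z,v)=\frac1N\sum_j\mathbb EY_j(\mathbf z,v).$$

Here $v_a=\prod_{i\in a}v_i$, and the expectation is over the random check, so $\Phi$ is deterministic. Let $\sigma(\mathbf z)=\sum_i\mathrm H\big(\frac1L\sum_lz_i^l\big)$, with the inner sum taken over the integers. Since $\binom Lr\le2^{L\mathrm H(r/L)}$, we have $\sum_{\mathbf z}2^{-L\sigma(\mathbf z)}\le(L+1)^n$. Put

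$$T=\sum_{(\mathbf z,v):\,\Phi(\mathbf z,v)\le C}2^{-L\sigma(\mathbf z)}\prod_jY_j(\mathbf z,v).$$

Independence of the checks and the AM–GM inequality give $\mathbb ET\le[(J+1)(L+1)C^2]^n$. By Markov's inequality, $T\le2^{L\zeta n/3}$ except with probability $2^{-n}$. Fix a matrix with this property.

Let $\nu$ be $\xi$-product and supported on a coset. Round each $|u_i|$ up to a multiple $v_i$ of $1/J$, and draw $z^1,\dots,z^L$ independently from $\nu$. For any check $a$, their $L$ syndromes agree with probability at most

$$2\Big(\frac{1+|\hat\nu(a)|}2\Big)^L\le2\cdot2^{-L\psi(v_a)}+L|\hat\nu(a)-u_a|.$$

Thus the mean of $\Phi(\mathbf z,v)$ is at most $2+L2^L\xi=3$, and $\Phi>C$ has probability less than $\zeta/4$. By concavity, the mean of $\sigma(\mathbf z)$ is at most $n\bar h\le n$. So $\sigma(\mathbf z)\le n(\bar h+\zeta/3)$ has probability at least $\zeta/(3+\zeta)\ge\zeta/4$.

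Some tuple therefore satisfies both $\Phi\le C$ and this bound on $\sigma$. It lies in one coset, so all the indicators in its term of $T$ equal 1. Comparing that term with $T$ gives

$$\sum_j\psi(v_{a_j})\le\sigma(\mathbf z)+\zeta n/3\le n(\bar h+2\zeta/3).$$

Finally, $\psi$ is 2-Lipschitz and $0\le v_a-|u_a|\le K/J$. Undoing the rounding costs at most $2NK/J\le\zeta n/3$. ∎

The third lemma is an expansion property.

**Lemma 7.** *With probability at least $1-e^{-cn}$ the following holds. Let $w\in[0,1]^n$ have mean $\bar w\ge\delta_R$. Let $t\in(0,1]$ be such that $\alpha=\langle\min\{1,w/t\}\rangle$ satisfies $\alpha t\ge\bar w/2$. Then*

$$\frac1N\sum_j\exp\Big(-\frac12\sum_{i\in a_j}w_i\Big)\le48d^{-0.9}\frac{\mathrm H_e(\alpha)}\alpha+4d^{-3}.$$

*Proof.* Take $U\subseteq[n]$ of density $\alpha_U\ge\delta_R/3$, and put $s=\alpha_Uk_R/16\ge\ln^2d/48$. Let $B(U)$ count the checks having at most $\alpha_Uk_R/2$ entries in $U$. By the Chernoff bound each check is counted with probability at most $e^{-2s}$, so $\mathbb Ee^{sB(U)}\le\exp(Ne^{-s})$.

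Apply Markov's inequality and take a union bound over $U$. Except with probability $(n+1)e^{-Nd^{-3}}$, all these sets satisfy $sB(U)\le n\mathrm H_e(\alpha_U)+Ne^{-s}+Nd^{-3}$. Hence

$$\frac{B(U)}N\le48d^{-0.9}\frac{\mathrm H_e(\alpha_U)}{\alpha_U}+2d^{-3}.$$

The function $F(v)=\frac1N\sum_j\exp(-\frac t2\sum_{i\in a_j}v_i)$ is convex and non-increasing in each coordinate. The quantity to be bounded is at most $F(\min\{1,w/t\})$. The vector $\min\{1,w/t\}$ dominates a point of the polytope $\{v\in[0,1]^n:\sum_iv_i=\lfloor\alpha n\rfloor\}$, whose vertices are indicator vectors. So for some $U$ with $|U|=\lfloor\alpha n\rfloor$, the quantity is at most

$$F(\mathbf 1_U)\le B(U)/N+e^{-t\alpha_Uk_R/4}.$$

Since $t\alpha_U\ge\delta_R/3$, the last term is at most $d^{-3}$. For large $n$, replacing $\alpha_U$ by $\alpha$ costs at most another $d^{-3}$, uniformly over $\alpha\ge\delta_R/2$. ∎

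### 3) Proof of the second assertion

Put $\zeta=Rd^{-3}$ and $\theta=\theta_R$. Assume the event of part 1) and those of Lemmas 6 and 7. Let $\xi$ be sufficiently small in terms of $d$, and take $M$ from Lemma 5.

Suppose the assertion fails for some $k$, $f$ and coset. Choose $M$ words of that coset in $A(f,\theta)$ with distinct restrictions to $W^c$. Their pairwise distances exceed $\delta_Rn$. Lemma 5 gives a $\xi$-product distribution $\nu$ that is uniform on at least two of them. Two independent samples from $\nu$ differ with probability at least $\frac12$, and their expected distance is $n\bar w/2$. Hence $\bar w\ge\delta_R$. In particular,

$$\ln(e/\bar w)\le\lambda\triangleq\ln(d/R)\le5\sqrt d.$$

*Upper bounds from the predictor.* Average the inequality defining $A(f,\theta)$ over $\nu$. Gibbs' inequality gives

$$\Gamma(\theta^k)\le\mathbb E_a\Gamma(\hat\nu(a))\le\mathbb E_a\Gamma(u_a)+\xi',\tag{B.1}$$

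where $\xi'\to0$ as $\xi\to0$, by uniform continuity of $\Gamma$.

Mrs. Gerber's lemma [16] states that $h\mapsto\Gamma(t\sqrt{q(h)})$ is concave on $[0,1]$ for each $t\in[0,1]$. Applying it to the $k$ indices in turn gives $\mathbb E_a\Gamma(u_a)\le\Gamma(q(\bar h)^{k/2})$. Now $\Gamma$ is continuous and strictly increasing on $[0,1]$, and $1-\Gamma(\theta)\le(1-\epsilon_R)R$. For small enough $\xi$ we obtain

$$\bar h\le R(1-\epsilon_R+d^{-3}).\tag{B.2}$$

Also, (2.1) and (B.1) give $(1-\bar w)^k\ge c_1\theta^{2k}-\xi'$. Since $c_1^{1/k}\ge1-1/(3k)$, it follows for small $\xi$ that $\bar w\le1-\theta^2+1/k$. By subadditivity of the concave function $\varphi$, by (2.2), and since $k\ge d/(2R)$,

$$\varphi(\bar w)\le\varphi(1-\theta^2)+\varphi(1/k)\le R\big(1+O(\lambda/d)\big).\tag{B.3}$$

*Lower bounds from the matrix.* We have $\psi(|u_a|)\ge1-2|u_a|$ and $|u_i|\le e^{-w_i/2}$. For every $t$ allowed in Lemma 7, Lemmas 6 and 7 therefore give

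$$\frac{\bar h}R\ge1-96d^{-0.9}\frac{\mathrm H_e(\alpha)}\alpha-9d^{-3}.\tag{B.4}$$

First take $t=1$, so that $\alpha=\bar w$ and $\mathrm H_e(\alpha)/\alpha\le\lambda$. Then

$$\bar h\ge R\big(1-O(d^{-0.9}\lambda)\big)\ge R/2.\tag{B.5}$$

This forces $w$ to be well spread. Let $D=\langle(w/\bar w)\ln(w/\bar w)\rangle$. By (2.2), $\varphi(w)+\frac15w\ln w$ is concave. Jensen's inequality, (B.3) and (B.5) give

$$\tfrac15\bar wD\le\varphi(\bar w)-\bar h=O(Rd^{-0.9}\lambda).$$

Moreover, $R/2\le\bar h\le\varphi(\bar w)\le2\bar w\lambda$. Hence

$$D=O(d^{-0.9}\lambda^2).\tag{B.6}$$

We now apply (B.4) again with a better choice of $t$.

*Case $R\ge R_1$.* Here $\lambda=O(\ln d)$. Take $t=\bar w$. Then $1-\alpha$ is the total variation distance between $w/(n\bar w)$ and the uniform distribution on $[n]$. Pinsker's inequality gives $1-\alpha\le\sqrt{D/2}=O(d^{-0.45}\ln d)$. So $t$ is allowed, and $\mathrm H_e(\alpha)/\alpha=O(d^{-0.4})$. Now (B.4) gives $\bar h/R\ge1-O(d^{-1.3})$. This contradicts (B.2), since $\epsilon_R=d^{-1.1}$.

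*Case $R<R_1$.* Here $D=O(d^{0.1})$. Take $t=\min\{1,\bar we^{2D+2}\}$. Since $s\ln s\ge-1/e$ for $s\ge0$,

$$\big\langle w\,\mathbf 1\{w>t\}\big\rangle\le\bar w\,\frac{D+1/e}{2D+2}\le\frac{\bar w}2 .$$

Thus $\alpha t\ge\bar w/2$, and so $\alpha\ge e^{-2D-2}/2$. It follows that $\mathrm H_e(\alpha)/\alpha\le\ln(e/\alpha)\le2D+4$. Now (B.4) gives $\bar h/R\ge1-O(d^{-0.8})$. This contradicts (B.2), since $\epsilon_R=d^{-0.7}$.

There are finitely many levels, so $M$ and $c$ may be chosen to depend on $d$ only. This proves Lemma 2. ∎

# Appendix C

## Proofs of Lemmas 3 and 4

*Proof of Lemma 3.* Condition on the execution before a given round, and suppose that round is run at a level $R$ above the lowest. It contains at most $3n/Q$ checks. Put

$$g_j'=\log\big(1+f_j(a_j)\chi_{a_j}(x)\big)\in[\log(\eta/20),1].$$

Since $(1-s)(1+t)\le1+(1-s)t$ for $s\ge0$, we have $g_j\le g_j'+\eta/10$.

Given the earlier checks, $f_j$ is fixed and $a_j$ is uniform. If $x\notin A(f_j,\theta_{R-\eta})$, the conditional mean of $g_j'$ is therefore less than $\Gamma(\theta_{R-\eta}^{|a_j|})$. Suppose (3.2) holds while $x$ lies in none of these sets. Then the sum of the $g_j'$ exceeds the sum of their conditional means by more than $0.7\eta n/Q$. By Azuma's inequality this has probability at most $e^{-cn}$. A union bound over the rounds shows that $x\in\mathcal L$ except with probability $e^{-cn}$.

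Each possible feedback string fixes the final level and the positions on the tape of the rows of $\mathbf H$. For a fixed string these rows are independent and uniform. There are fewer than $2^{Q+1}$ strings, so the conclusions of Lemma 2 hold for all of them, except with probability $e^{-cn}$.

Let $R$ now be the final level. The checks of the last round in which the level dropped have lengths in $[d/(2R),K]$. If the level never dropped, then $R=2$, $\theta_R=0$ and $A(0,0)=\mathcal B^n$, so Lemma 2 applies with $f=0$ and $k=\lceil d\rceil$. In either case the words of $\mathcal L$ have at most $3nM$ restrictions to $W^c$.

Each wrong restriction differs from $x$ in at least $\delta n$ positions. It survives Step 4 with probability at most $(1-\delta)^{\eta n}$. A union bound completes the proof. ∎

*Proof of Lemma 4.* Clearly $m\le2n+Q\le3n$. The level drops in at most $2/\eta$ rounds. Since $g_j\le1$, these rounds contribute at most $6\eta n$ to $\Lambda$. Rounds at the lowest level contribute at most $2R_0n$.

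In any other round, (3.2) fails. Suppose such a round has level $R$ and $m_b$ checks, and put $\epsilon=\epsilon_{R-\eta}$ and $R'=(1-\epsilon)(R-\eta)$. Every check in it has length at least $d/(2R')$. By P1 and P3,

$$q(R')^{|a_j|}\le\gamma_{d/2}(R_0/2)=e^{-\Omega(\sqrt d)}.$$

The lengths take at most two consecutive values, and their mean $\ell/m_b$ is at least $(1-2\epsilon)d/R'$. By (2.1), the gain of the round is at most

$$(1+o(1))\,c_1m_b\,\gamma_{(1-2\epsilon)d}(R')+\eta n/Q.\tag{C.1}$$

We have $m_b\le(1+o(1))R'n/Q$ and $(1-2\epsilon)d\ge d-2d^{0.3}$. Summing over the rounds gives

$$\Lambda/n\le(1+o(1))G^*_{d-2d^{0.3}}+2R_0+7\eta.$$

By (2.3), the right side is $(1+o(1))G_d^*$.

Now suppose $m\ge3R_1n$. We claim that no round is run below level $R_1$. Otherwise, consider the last round run at a level $R\ge R_1$, so that $R<R_1+\eta$. Fewer than $Rn$ syndromes precede it, since the loop had not stopped. That round and the later ones add at most $Rn+Q$. This gives $m<3R_1n$, a contradiction.

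Consequently the last round has some level $R\ge R_1$, and fewer than $Rn$ syndromes precede it. All rounds thus have level at least $m/n-\eta$. The lowest level is never used, and in (C.1) we have $\epsilon=d^{-1.1}$ and $R'\ge m/n-3d^{-1.1}$. Summing (C.1) and using P1 proves (4.1). ∎

# Appendix D

## Proof of Theorem 1

Put $d_1=d-1/d$ and $n_2=|W|=\lceil2e^{-d_1^{0.8}}n\rceil$. Every forward bit is a parity check determined by the shared randomness and the feedback, so the scheme is linear. Only the decoder uses $\mathcal C_n$. The transmitted rows contain at most

$$d_1n+O(e^{-d^2})n+(d^4+2)n_2\le dn$$

ones.

Each round uses one feedback bit, and the number of rounds is bounded in terms of $d$. Apply Lemma 3 to the first run, and then to the second run conditionally on the first. This is legitimate because $\mu_2(x_W)>0$. Together these facts prove (4.3).

Let $m,\Lambda$ and $m_2,\Lambda_2$ belong to the two runs. Kraft's inequality gives $\mu(x)\ge2^{-nh}$, and $\mu(S)\mu_2(x_W)\ge\mu(x)$. Applying (3.1) to both runs,

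$$m+m_2\le-\log\big(\mu(S)\mu_2(x_W)\big)+\Lambda+\Lambda_2\le nh+\Lambda+\Lambda_2.\tag{D.1}$$

By Lemma 4 and (2.3), $\Lambda_2\le2G^*_{d^4}n_2=O(e^{-d^2})n$. The sampled bits and $x_{W_2}$ also number $O(e^{-d^2})n$. Hence

$$r_f\le h+\Lambda/n+O(e^{-d^2}).\tag{D.2}$$

Lemma 4 and $G^*_{d_1}\sim G_d^*$ now give (4.2).

For (4.4), let $\tau\le h\le1-\tau$. Since $m_2\le3n_2$, we have $r_f\le m/n+d^{-2}$. There is nothing to prove unless $m/n>h-d^{-2}$, in which case (4.1) applies. Also $m/n\le h+o(1)$ by (D.1) and Lemma 4. By P1 and P2,

$$\Lambda/n\le(1+o(1))\,c_1h\,\gamma_d(h)+O(e^{-d^2}).$$

Since $G_d(h)=e^{-\Theta(d)}$, substitution in (D.2) proves (4.4). ∎

# Appendix E

## Proof of Theorem 3

Fix all randomness of the scheme; the estimates below are uniform in it. We may assume $\zeta<G_d(h)$. Put $r=h+G_d(h)-\zeta$, $\theta=1-2p$ and $B=\lceil8d/\zeta\rceil$.

*A fixed matrix.* Let $\mathbf H$ have at most $rn$ rows and at most $dn$ ones, and put $\pi_{\mathbf H}(z)=\Pr\{\mathbf HZ=\mathbf Hz\}$. We claim that

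$$\Pr\{\pi_{\mathbf H}(Z)<2^{-n(h-\zeta/2)}\}\le2e^{-c'n},\tag{E.1}$$

where $c'>0$ depends only on $d,p,\zeta$.

Heavy columns are separated out first, as in [20]. Replace each column of weight greater than $B$ by zeros, and append the unit row for its coordinate. Then append zero rows to reach exactly $m=\lfloor(r+d/B)n\rfloor\ge hn$ rows. The resulting matrix $\mathbf H'$ has at most $dn$ ones and column weights at most $B$. Moreover, $\mathbf H'z$ determines $\mathbf Hz$.

Let $P$ be the law of $\mathbf H'Z$, let $P^\times$ be the product of its marginals, and let $k_j$ be the row weights of $\mathbf H'$. By (2.1), and since $q^{[\kappa]}$ is convex and non-increasing in $\kappa$,

$$\mathbb E[-\log P^\times(\mathbf H'Z)]=\sum_j\big(1-\Gamma(\theta^{k_j})\big)\le m-c_1m\,q(h)^{[dn/m]}\le m-nG_d(h)\le n\Big(h-\frac{7\zeta}8\Big).$$

Changing one coordinate of $Z$ changes $\log P^\times(\mathbf H'Z)$ by at most $B\log\frac{1+\theta}{1-\theta}$. By McDiarmid's inequality, $P^\times(\mathbf H'Z)\ge2^{-n(h-3\zeta/4)}$ except with exponentially small probability. The event $P(\mathbf H'Z)<2^{-\zeta n/4}P^\times(\mathbf H'Z)$ has probability at most $2^{-\zeta n/4}$. Since $\pi_{\mathbf H}(Z)\ge P(\mathbf H'Z)$, (E.1) follows.

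*The interactive scheme.* The word $x$ and the string of backward bits together determine the execution. For each such pair that occurs with $r_f\le r$, choose a basis $\mathbf H$ of the transmitted span from a spanning set with at most $dn$ ones. It has at most $rn$ rows.

Since $Z$ is independent of $X$, we may condition on $X$ and apply (E.1) to each of the fewer than $2^{\beta n+1}$ backward strings of length at most $\beta n$. Take $\beta=c'/2$. With probability tending to 1, if $r_f\le r$ and $r_b\le\beta$, then the matrix of the actual execution satisfies $\pi_{\mathbf H}(Z)\ge2^{-n(h-\zeta/2)}$.

Now fix $y$. By induction on the bits exchanged, a word $x'$ produces the same transcript as $x$ exactly when $\mathbf Hx'=\mathbf Hx$. So the conditional probability of this transcript given $Y=y$ is $\pi_{\mathbf H}(x+y)$. At most $2^{n(h-\zeta/2)}$ transcripts have conditional probability at least $2^{-n(h-\zeta/2)}$, and each yields one output. By the asymptotic equipartition property, any set of that many words has conditional probability tending to 0, uniformly in the set and in $y$. This proves the theorem. ∎
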